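\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vj}{\vc{j}}
\newcommand{\vq}{\vc{q}}
\newcommand{\ve}{\vc{e}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vt}{\boldsymbol{\tau}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\Rey}{\mathfrak{R}}
\newcommand{\Ber}{\mathcal{B}}
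\newcommand{\En}{\mathcal{E}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dxi}{\,{\rm d}\xi}
\newcommand{\D}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}

\begin{document}

\title[Self--similar solutions to the isentropic Euler system]{Self--similar entropy solutions to the two--dimensional Riemann problem for the isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A selection of solutions to the Euler system that commutes with dilations must assign a self--similar solution to Riemann data. In two space dimensions, the existence of such entropy solutions is a long--standing problem. We prove it for every $\gamma>1$ and all piecewise constant data, of any size, whose planar waves are free of vacuum and contain a shock or a slip line. The domain is the plane or a sector with impermeable walls, so that shock reflection by a wedge of arbitrary angle is included. The solutions satisfy the local energy inequality and coincide with the planar waves outside a disc. Their energy and energy flux are locally integrable, but they need not be bounded. There are always infinitely many of them, so self--similarity does not restore uniqueness. The proof is by convex integration in the self--similar variables, where Bernoulli's law is an obstruction. It is overcome by means of unbounded laminates.
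\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}
\label{I}

The density $\vr=\vr(t,x)$ and the velocity $\vu=\vu(t,x)$ of an isentropic gas in a planar domain obey the \emph{Euler system}
\begin{equation}\label{I1}
\begin{split}
\partial_t\vr+{\rm div}_x(\vr\vu)&=0,\\
\partial_t(\vr\vu)+{\rm div}_x(\vr\vu\otimes\vu)+\nabla_x p(\vr)&=0,\qquad p(\vr)=a\vr^\gamma,\ a>0,\ \gamma>1.
\end{split}
\end{equation}
A weak solution is called an \emph{entropy solution} if it satisfies the local energy inequality
\begin{equation}\label{I2}
\partial_t e+{\rm div}_x\big[(e+p)\vu\big]\leq0,\qquad e=\frac12\vr|\vu|^2+\frac{p(\vr)}{\gamma-1}.
\end{equation}
The domain $\Sigma$ will be either $R^2$ or an open sector with vertex at the origin and opening less than $2\pi$. In the second case we impose $\vu\cdot\vn=0$ on the walls. In the \emph{Riemann problem}, finitely many rays from the origin cut $\Sigma$ into sectors, and the initial data
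\begin{equation}\label{I3}
\vr(0,\cdot)=\vr_0>0,\qquad \vu(0,\cdot)=\vu_0
\end{equation}
are constant on each of them.

Entropy solutions are not unique, as shown by De Lellis and Sz\'ekelyhidi \cite{DS}. This happens already for data with one straight jump, see Chiodaroli, De Lellis and Kreml \cite{CDK}, Klingenberg and Markfelder \cite{KM}, and Horimoto \cite{Ho}. It also happens for a dense set of data, see Boutros and Markfelder \cite{BM}. One is therefore led to look for a \emph{selection} that retains the structure of a well--posed problem. Breit, Feireisl and Hofmanov\'a \cite{BFH} constructed a selection with the semigroup property, on the torus and in the larger class of dissipative (measure--valued) solutions. Later developments are surveyed by Feireisl \cite{Fe}.

The semigroup property reflects the invariance of \eqref{I1} under translations in time. The system is also invariant under the dilations $(t,x)\mapsto(\lambda t,\lambda x)$, which leave Riemann data unchanged. A selection respecting this symmetry has to produce a \emph{self--similar} solution, that is, a function of $\xi=x/t$. This raises two questions. Do self--similar entropy solutions exist, or is it necessary to pass to measure--valued ones? If they exist, does self--similarity single out one of them?

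The first question is classical. It contains von Neumann's problem of shock reflection by a wedge. It also contains the four--quadrant problem, whose wave patterns were conjectured by Zhang and Zheng \cite{ZZ1} and computed by Lax and Liu \cite{LL}, among many others. Rigorous results for \eqref{I1} concern special data, for instance axisymmetric data (Zhang and Zheng \cite{ZZ2}) or certain interactions of rarefaction waves (Li and Zheng \cite{LZ}). For the \emph{potential flow} equation, solutions with transonic shocks were constructed by Chen and Feldman \cite{CF1,CF2} in the regime of regular reflection, and by Elling and Liu \cite{EL}; see the survey \cite{CF3}. We know of no existence theorem for \eqref{I1} that covers general data with shocks, or Mach reflection. Concerning the second question, Elling \cite{El1,El2} gave numerical evidence that self--similar entropy solutions are not unique. In \cite{CDK,KM,Ho} the subsolutions are self--similar, but the oscillations added to them are not.

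We answer both questions for all Riemann data whose planar waves, meaning the solutions of the one--dimensional problems across the rays, are free of vacuum and not all continuous.

\begin{itemize}
\item {\bf Existence.} There is a self--similar entropy solution, and it coincides with the planar waves for large $|x|/t$. No smallness or symmetry is assumed, and $\gamma>1$ is arbitrary.
\item {\bf Shock reflection.} In particular, the problems of shock reflection by a wedge and of diffraction at a corner have self--similar entropy solutions for every angle and every strength of the incident shock.
\item {\bf Non--uniqueness.} For each of these data there are infinitely many such solutions. This includes a single planar shock and a single slip line.
\end{itemize}

The result has limitations. The solutions are obtained by convex integration, and we do not claim that they are bounded or that they display the patterns seen in experiments. The data whose planar waves contain vacuum, or consist of rarefactions only, are not covered.

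Let us describe the main difficulty. In the variable $\xi$, the problem is a steady planar Euler system with lower order terms. Convex integration for steady flows was developed by Choffrut and Sz\'ekelyhidi \cite{CS}, who found the planar case to be more rigid than the others; see Huang \cite{Hu} for compressible flows with source terms. To obtain \eqref{I2}, we include the energy flux among the unknowns, as in Gebhard and Kolumb\'an \cite{GK} and Markfelder \cite{Ma}. Now the energy flux $\vq$ is the mass flux $\vj$ multiplied by Bernoulli's function, so $\vj\times\vq=0$. In two independent variables this relation survives weak limits of uniformly bounded solutions. Bounded oscillations therefore cannot move energy across the streamlines.

We get around this obstruction by passing the mass flux through a sequence of ever narrower necks, where the energy can cross it at an ever smaller cost in $L^1$. This is a staircase laminate in the sense of Faraco \cite{Fa}. The failure of the weak continuity of Jacobians at low integrability was exploited in a related way by Hencl \cite{He}, by Faraco, Mora--Corral and Oliva \cite{FMO}, and, for magnetic helicity, by Faraco, Lindberg and Sz\'ekelyhidi \cite{FLS}; see also Kleiner et al.\ \cite{KMSX}. The Reynolds stress is produced by laminates of shocks in two orthogonal directions. Once energy can be moved freely, \eqref{I2} reduces to a single integral inequality. We satisfy it by drawing energy from a long piece of a planar shock or slip line.

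Section \ref{W} contains the definitions and the main result. Subsolutions are constructed in Section \ref{E}. The laminates are the subject of Section \ref{A}, and the convex integration is carried out in Section \ref{CI}. In Section \ref{C} we discuss further consequences and open cases.

\section{Set--up and main results}
\label{W}

We write $B_r=\{|\xi|<r\}$, $\Sigma_r=\Sigma\cap B_r$, $\vc{a}\times\vc{b}=a_1b_2-a_2b_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Matrices carry the Frobenius norm, and their divergence is taken row by row. Test functions need not vanish on the walls, but vector valued ones are always required to be tangent to them.

\subsection{Entropy solutions}

\begin{Definition}[Entropy solution]\label{DD1}
Measurable functions $\vr>0$ and $\vu$ form an \emph{entropy solution} of \eqref{I1}--\eqref{I3} if $e$ and $(e+p)\vu$ belong to $L^1_{\rm loc}([0,\infty)\times\Ov\Sigma)$ and
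\begin{align*}
\int_0^\infty\!\!\int_\Sigma\big[\vr\,\partial_t\varphi+\vr\vu\cdot\nabla_x\varphi\big]\D x\D t+\int_\Sigma\vr_0\varphi(0,\cdot)\D x&=0,\\
\int_0^\infty\!\!\int_\Sigma\big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\bI):\nabla_x\bfphi\big]\D x\D t+\int_\Sigma\vr_0\vu_0\cdot\bfphi(0,\cdot)\D x&=0,\\
\int_0^\infty\!\!\int_\Sigma\big[e\,\partial_t\psi+(e+p)\vu\cdot\nabla_x\psi\big]\D x\D t+\int_\Sigma e(\vr_0,\vu_0)\psi(0,\cdot)\D x&\geq0
\end{align*}
for all test functions $\varphi$, $\bfphi$ and $\psi\geq0$ of class $C^1_c([0,\infty)\times R^2)$. The solution is \emph{self--similar} if it is a function of $\xi=x/t$.
\end{Definition}

\subsection{Planar waves}

Each interior ray, with normal $\vn$, separates two constant states. Its \emph{planar wave} is the standard solution of the corresponding one--dimensional Riemann problem, a function of $\xi\cdot\vn$; see Dafermos \cite{Da}. It consists of at most two shocks or rarefactions, and of a slip line if the tangential velocity jumps. The planar wave of a wall is the one joining the adjacent state to its mirror image. We make two assumptions.

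\begin{itemize}
\item[{\bf (H1)}] None of the planar waves contains vacuum.
\item[{\bf (H2)}] At least one of them contains a shock or a slip line.
\end{itemize}

A planar wave is constant on each side of a strip parallel to its ray. Hence, for $L_0$ large, the planar waves fit together to an entropy solution $[\vr_\infty,\vu_\infty](\xi)$ in $\Sigma\setminus\Ov{B}_{L_0}$. We call it the \emph{far field}. It is bounded and piecewise smooth, and $\inf\vr_\infty>0$ by (H1).

\subsection{Self--similar variables}

For a profile $[\vr,\vu](\xi)$ we put $\vv=\vu-\xi$, $h(\vr)=\frac{a\gamma}{\gamma-1}\vr^{\gamma-1}$, and
\begin{equation}\label{W1}
\vj=\vr\vv,\quad \bS=\vr\vv\otimes\vv+p\bI,\quad \vq=\Big(\frac12|\vv|^2+h\Big)\vj,\quad g=2\vr|\vv|^2+2\vr h.
\end{equation}
The Euler system and the energy inequality become
\begin{gather}
\Div\vj+2\vr=0,\qquad \Div\bS+3\vj=0,\label{W2}\\
\Div\vq+g\leq0.\label{W3}
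\end{gather}
On $\Sigma$, these relations are understood together with the boundary conditions, that is,
\[
\int_\Sigma(\vj\cdot\nabla\varphi-2\vr\varphi)\dxi=0,\quad
\int_\Sigma(\bS:\nabla\bfphi-3\vj\cdot\bfphi)\dxi=0,\quad
\int_\Sigma(\vq\cdot\nabla\psi-g\psi)\dxi\geq0
\]
for all test functions $\varphi$, $\bfphi$ and $\psi\geq0$ of class $C^1_c(R^2)$.

\begin{Lemma}\label{WL1}
Let $[\vr,\vu]$, $\vr>0$, coincide with the far field outside a disc. Suppose that the quantities \eqref{W1} belong to $L^1_{\rm loc}(\Ov\Sigma)$ and satisfy \eqref{W2}, \eqref{W3} on $\Sigma$. Then $[\vr,\vu](x/t)$ is an entropy solution of \eqref{I1}--\eqref{I3}.
\end{Lemma}

\begin{proof}
A conservation law with density $V(x/t)$ and flux $F(x/t)$ holds for $t>0$ if $\Div(F-V\otimes\xi)+2V=0$, and similarly for an inequality. For the mass this is the first equation in \eqref{W2}. For the momentum and the energy we use the identities
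\begin{align*}
\Div(\vr\vu\otimes\vv+p\bI)+2\vr\vu&=(\Div\bS+3\vj)+\xi(\Div\vj+2\vr),\\
\Div(e\vv+p\vu)+2e&=(\Div\vq+g)+\xi\cdot(\Div\bS+3\vj)+\tfrac12|\xi|^2(\Div\vj+2\vr).
\end{align*}
They are valid in the weak form up to the walls, because $\psi\xi$ is tangent to the walls. Finally, the region where the solution differs from the far field contributes $O(t^2)$ to the spatial integrals of all densities and fluxes. This gives integrability up to $t=0$ and the initial conditions.
\end{proof}

\subsection{Subsolutions}

We now regard $\vr$, $\vj$, $\bS$, $\vq$, $g$ as independent unknowns. Let $Y$ be the set of $y=[\vr,\vj,\bS]$ with $\vr>0$, $\vj\in R^2$ and $\bS$ symmetric. For $y\in Y$ we set $\vv=\vj/\vr$ and
\begin{gather*}
\Rey(y)=\bS-\frac{\vj\otimes\vj}{\vr}-p(\vr)\bI,\qquad \Ber(y)=\frac12|\vv|^2+h(\vr),\\
G(y)=2\vr|\vv|^2+2\vr h(\vr)+c_\gamma\tr\Rey(y),\qquad c_\gamma=\max\Big\{2,\frac{\gamma}{\gamma-1}\Big\}.
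\end{gather*}
The relations \eqref{W1} then read
\begin{equation}\label{W4}
\Rey(y)=0,\qquad \vq=\Ber(y)\vj,\qquad g=G(y).
\end{equation}
The set $\{\Rey\geq0\}$ is convex, and $G\geq0$ on it. The function $G$ is \emph{concave} on $Y$, since
\[
G(y)=c_\gamma\tr\bS-(c_\gamma-2)\frac{|\vj|^2}{\vr}-2\Big(c_\gamma-\frac{\gamma}{\gamma-1}\Big)p(\vr).
\]

There is a constant $C_\gamma>0$ such that
\begin{equation}\label{W5}
p(s)-p(\vr)-p'(\vr)(s-\vr)\leq C_\gamma\,\frac{(p(s)-p(\vr))(s-\vr)}{\vr}\quad\mbox{for all}\ s,\vr>0.
\end{equation}
Indeed, we may take $\vr=1$ by homogeneity. The quotient of the two sides is then continuous in $s\in[0,\infty)$ and tends to zero at infinity. We fix $\theta=C_\gamma/(1+C_\gamma)$ and define
\[
\mathcal{C}=\big\{\Rey\ \mbox{symmetric}\ \big|\ \lambda_{\min}(\Rey)>\theta\lambda_{\max}(\Rey)>0\big\},\qquad
U=\{y\in Y\ |\ \Rey(y)\in\mathcal{C}\}.
\]
The set $\mathcal{C}$ is an open convex cone containing $\bI$.

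\begin{Definition}[Subsolution]\label{DD2}
A triple $[\Ov y,\Ov\vq,\Ov g]\in L^\infty_{\rm loc}(\Ov\Sigma)$ is a \emph{subsolution} if, for some $L>L_0$:
\begin{itemize}
\item[a)] it satisfies \eqref{W2} and \eqref{W3} on $\Sigma$;
\item[b)] outside $B_L$ it equals the triple $[y_\infty,\vq_\infty,g_\infty]$ associated with the far field by \eqref{W1};
\item[c)] there is an open set $\Omega\subset\Sigma_L$ of full measure on which the triple is continuous, $\Ov y$ ranges in a compact subset of $U$, and $\Ov g>G(\Ov y)$.
\end{itemize}
\end{Definition}

No pointwise relation between $\Ov\vq$ and $\Ov y$ is required.

\subsection{Self--similar solutions -- main result}

\begin{Theorem}\label{ST1}
Let $\gamma>1$, and let the Riemann data on $\Sigma$ satisfy {\rm (H1)} and {\rm (H2)}. Then there is $L>0$ such that \eqref{I1}--\eqref{I3} has infinitely many self--similar entropy solutions with
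\[
[\vr,\vu]=[\vr_\infty,\vu_\infty]\ \mbox{for}\ |\xi|>L,\qquad
\int_{\Sigma_L}\Big[\vr|\vu|^3+\vr^\gamma(1+|\vu|)+\frac1\vr\Big]\dxi<\infty.
\]
\end{Theorem}

Under (H1), the condition (H2) holds as soon as the tangential velocity jumps across one ray. If there are interior rays, the data violating (H2) thus lie in a proper linear subspace.

For shock reflection, let $\Sigma=\{\vartheta_w<\vartheta<\pi\}$ in polar coordinates. The gas is at rest for $\vartheta<\pi/2$. For $\vartheta>\pi/2$ it is in the state behind a normal shock that moves to the right into the gas at rest. The planar waves of the two walls are constant, so (H1) and (H2) hold.

\begin{Corollary}\label{SC1}
For every strength of the incident shock, the problem of reflection by a wedge, $0<\vartheta_w<\pi/2$, and the problem of diffraction at a corner, $-\pi<\vartheta_w<0$, have infinitely many self--similar entropy solutions that coincide with the incident shock outside a disc.
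\end{Corollary}

\section{Existence of subsolutions}
\label{E}

In this section we often describe a field $y(\xi)$ by its \emph{physical variables}
\[
\vr,\qquad \vm=\vj+\vr\xi,\qquad \bF=\bS+\vj\otimes\xi+\xi\otimes\vj+\vr\,\xi\otimes\xi.
\]
Then $\Rey(y)=\bF-\vm\otimes\vm/\vr-p(\vr)\bI$, and \eqref{W2} says that $[\vr,\vm,\bF](x/t)$ solves
\begin{equation}\label{E1}
\partial_t\vr+{\rm div}_x\vm=0,\qquad\partial_t\vm+{\rm div}_x\bF=0.
\end{equation}
We call $y$ \emph{regular} if it is continuous outside a closed null set and $\vr$, $1/\vr$, $\vm$, $\bF$ are bounded. Its energy is
\[
\En(y)=\frac{|\vm|^2}{2\vr}+\frac{p(\vr)}{\gamma-1}+\frac{c_\gamma-1}{2}\tr\Rey(y).
\]
A direct computation gives
\begin{equation}\label{E2}
G(y)=2\En(y)+\mathcal{N}(y),\qquad\mathcal{N}(y)=\tr\bS-2\vj\cdot\xi-\vr|\xi|^2.
\end{equation}

We shall use Bogovskii's theorem, see Galdi \cite[Section III.3]{Ga}. On a bounded Lipschitz domain and for $l=0,1$, the divergence has a bounded linear right inverse from the functions of mean zero in $W^{l,4}_0$ to $W^{l+1,4}_0$. Functions in $W^{1,4}_0$ are continuous, and we extend them by zero.

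\subsection{Filling the core}

For $r>0$, define $\Theta_r$ in the physical variables by
\[
\Theta_r=\Big[-\frac2r,\,0,\,\frac r2\bI\Big]\ \mbox{for}\ |\xi|<\frac r2,\qquad
\Theta_r=\Big[\frac2r-\frac1{|\xi|},\,\frac{\xi}{|\xi|},\,r\bI\Big]\ \mbox{for}\ \frac r2<|\xi|<r,
\]
and $\Theta_r=0$ for $|\xi|>r$. It satisfies \eqref{E1} in each region, and the Rankine--Hugoniot conditions hold on both circles. Since $\vm$ is radial and $\bF$ is isotropic, $\Theta_r$ solves \eqref{W2} on $\Sigma$, boundary conditions included.

We fix a smooth function $0\leq\chi_0\leq1$ that vanishes near $\Ov B_{L_0}$ and equals $1$ outside $B_{2L_0}$.

\begin{Lemma}\label{EL1}
Let $y_e$ be a regular solution of \eqref{W2} in $\Sigma\setminus\Ov B_{L_0}$. Then there are $r>L_0$ and a regular solution $y$ of \eqref{W2} on $\Sigma$ such that $y=y_e$ outside $B_r$ and $y$ ranges in a compact subset of $U$ on $\Sigma_r$. The radius and the compact set depend on $y_e$ only through the bounds for $\vr_e$, $1/\vr_e$, $\vm_e$, $\bF_e$.
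\end{Lemma}

\begin{proof}
Let $y_c$ be the field of the gas at rest with density $1$. The field $\chi_0y_e+(1-\chi_0)y_c$ solves \eqref{W2} with the bounded right--hand sides
\[
f_0=(\vj_e-\vj_c)\cdot\nabla\chi_0,\qquad\vc{f}=(\bS_e-\bS_c)\nabla\chi_0.
\]
We remove them by a correction $[\vr',\vj',\bS']$ vanishing outside $\Sigma_s$, where $s>2L_0$.

By rescaling three fixed functions in $C^\infty_c(\Sigma_1)$ biorthogonal to $1,\xi_1,\xi_2$, we find $\vr'\in C_c^\infty(\Sigma_s)$ with $|\vr'|\leq Cs^{-2}$ and
\[
\int_\Sigma(f_0+2\vr')\dxi=0,\qquad 3\int_\Sigma\xi\,(f_0+2\vr')\dxi=-\int_\Sigma\vc{f}\dxi.
\]
Fix $s$ so large that the corrected density keeps a positive lower bound. Next, choose $\vj'\in W^{1,4}_0(\Sigma_s)$ with $\Div\vj'=-f_0-2\vr'$. The second moment condition says that $\vc{f}+3\vj'$ has mean zero. We add to $\vj'$ a multiple of $\nabla^\perp\zeta$, where $\zeta\in C_c^\infty(\Sigma_s)$ has integral one, so that also $\int\xi\times(\vc{f}+3\vj')\dxi=0$.

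Let $\mathbb{A}\in W^{1,4}_0(\Sigma_s)$ be a matrix field with $\Div\mathbb{A}=-\vc{f}-3\vj'$. By the last condition, $A_{21}-A_{12}$ has mean zero. Hence it equals $\Div\vc{b}$ for some $\vc{b}\in W^{2,4}_0(\Sigma_s)$. Adding $\nabla^\perp b_i$ to the $i$-th row of $\mathbb{A}$, we get a symmetric field $\bS'$ with the same divergence.

The corrected field is a regular solution of \eqref{W2} on $\Sigma$, with bounds depending only on those of $y_e$. Let $y$ be its sum with $\Theta_r$, $r>s$. On $\Sigma_r$, the matrix $\Rey(y)$ equals $\frac r2\bI+O(1)$ or $r\bI+O(1)$ as $r\to\infty$. It remains to fix $r$ large.
\end{proof}

\subsection{Energy released by a slip line}

The next construction starts from a mixing layer of the kind introduced by Sz\'ekelyhidi \cite{Sz}. The layer is then made to end at a finite distance.

\begin{Lemma}\label{EL2}
Suppose that one of the planar waves contains a slip line. After enlarging $L_0$, there are regular solutions $y^\lambda$ of \eqref{W2} in $\Sigma\setminus\Ov B_{L_0}$, defined for large $\lambda$, with the following properties. The bounds for $\vr^\lambda$, $1/\vr^\lambda$, $\vm^\lambda$, $\bF^\lambda$ are uniform in $\lambda$. Each $y^\lambda$ ranges in a compact subset of $U$ on a bounded set and equals $y_\infty$ off this set. Finally,
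\[
\int_{\Sigma\setminus B_{L_0}}\big[\En(y^\lambda)-\En(y_\infty)\big]\dxi\to-\infty\quad\mbox{as}\ \lambda\to\infty.
\]
\end{Lemma}

\begin{proof}
Rotations and Galilean transformations preserve \eqref{E1} and the condition $\Rey\in\mathcal{C}$. We may thus use coordinates in which the ray has direction $\ve_1$, the slip line is $\{\xi_2=0\}$, and the planar wave near it is
\[
\vr=\vr_*,\qquad \vu=w\,{\rm sgn}(\xi_2)\,\ve_1,\qquad w\neq0.
\]

\begin{itemize}
\item Consider the following functions of $\eta=x_2/t$, written in the physical variables:
\begin{align*}
E_s&=1_{|\eta|<s}\big[1/s,\ {\rm sgn}(\eta)\ve_2,\ s\bI\big],\\
A_\delta&=-\vr_*w\,1_{|\eta|<\delta}\big[0,\ {\rm sgn}(\eta)\ve_1,\ w\,\ve_1\otimes\ve_1+\delta(\ve_1\otimes\ve_2+\ve_2\otimes\ve_1)\big].
\end{align*}
The field $A_\delta$ solves \eqref{E1}. The field $E_s$ solves it up to a source of mass on $\{x_2=0\}$, of strength $2$ for every $s$. Hence
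\[
P=A_\delta+\kappa\delta^2(E_s-E_\delta)
\]
solves \eqref{E1}.

For $\delta<|\eta|<s$, the sum of $P(\eta)$ and any state of the planar wave has $\Rey=\kappa\delta^2(s\bI+O(1))$. The error is uniform for $s\geq1$ and small $\kappa\delta^2$. We fix $s$ so large that $s\bI+O(1)$ stays in a compact subset of $\mathcal{C}$.

For $|\eta|<\delta$, the sum of $P(\eta)$ and the state adjacent to the slip line on the same side has $\vr=\vr_*-\kappa\delta+O(\delta^2)$, $\vm=0$, and
\[
\Rey=\delta\big(\kappa p'(\vr_*)\bI-\vr_*w(\ve_1\otimes\ve_2+\ve_2\otimes\ve_1)\big)+O(\delta^2).
\]
We fix $\kappa$ so large that this matrix belongs to $\mathcal{C}$ for small $\delta$.

In the first region $\En$ changes by $O(\delta^2)$. In the second region its change, averaged over the two sides, is $-\frac12\vr_*w^2+O(\delta)$. Both statements hold in the original frame as well. The integral of the change over $\eta$ is therefore $-\vr_*w^2\delta+O(\delta^2)$. We fix $\delta$ so small that it is at most $-\frac12\vr_*w^2\delta$.

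\item Arrange $[\vr,\vm,\bF]$ in a symmetric $3\times3$ matrix, so that \eqref{E1} expresses the vanishing of its space--time divergence. Extended by zero to $t\leq0$, the field $P(x_2/t)$ is divergence free in $R^3$. Let $M(t,x)=(t+x_1/\lambda,x)$. The field $M\,(P\circ M^{-1})\,M^T$ is again symmetric, divergence free and homogeneous of degree zero. Its profile is
\[
P^\lambda(\xi)=1_{\xi_1<\lambda}\,M\,P\Big(\frac{\xi_2}{1-\xi_1/\lambda}\Big)M^T,\qquad M={\rm Id}+O(1/\lambda).
\]
In $\{\xi_1>0\}$ it is supported in the triangle $\{|\xi_2|\leq s(1-\xi_1/\lambda)\}$.

Enlarge $L_0$ so that $B_{L_0}$ contains the base of this triangle, and so that the part of $\{\xi_1>0,\ |\xi_2|\leq s\}$ outside $B_{L_0}$ lies in $\Sigma$ and meets no other wave. Then
\[
y^\lambda=y_\infty+1_{\xi_1>0}P^\lambda
\]
solves \eqref{W2} in $\Sigma\setminus\Ov B_{L_0}$. On the triangle, its physical variables differ by $O(1/\lambda)$ from those examined in the first step. These lie in a compact subset of $\{\vr>0,\ \Rey\in\mathcal{C}\}$, so the pointwise assertions follow for large $\lambda$. Integrating over the cross sections, we see that the total change of $\En$ is at most $-\frac14\vr_*w^2\delta\lambda+O(1)$. \qedhere
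\end{itemize}
\end{proof}

\subsection{The energy flux}

\begin{Proposition}\label{EP1}
Under {\rm (H1)} and {\rm (H2)} there exists a subsolution.
\end{Proposition}

\begin{proof}
Let $\mathfrak{D}=-\Div\vq_\infty-g_\infty\geq0$ be the dissipation measure of the far field. On each planar shock it is a positive multiple of the length. For a regular solution $y$ of \eqref{W2} on $\Sigma$ that equals $y_\infty$ outside a disc, put
\[
W(y)=\int_\Sigma\big[G(y)-\chi_0g_\infty+\vq_\infty\cdot\nabla\chi_0\big]\dxi.
\]
Test the equations for the difference of two such fields with $|\xi|^2/2$ and $\xi$. This shows that the integral of $\mathcal{N}$ vanishes on the difference. By \eqref{E2},
\begin{equation}\label{E3}
W(y)=2\int_\Sigma\big[\En(y)-\chi_0\En(y_\infty)\big]\dxi+{\rm const},
\end{equation}
with a constant independent of $y$.

If the far field contains a shock, let $y$ be given by Lemma \ref{EL1} with $y_e=y_\infty$. Otherwise apply Lemma \ref{EL1} to $y_e=y^\lambda$ from Lemma \ref{EL2}. By \eqref{E3} and the uniformity in both lemmas, we can fix $\lambda$ so that $W(y)<0$. In either case
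\begin{equation}\label{E4}
W(y)<\mathfrak{D}(\Sigma_{L-1}\setminus B_{2L_0})\quad\mbox{for all large}\ L.
\end{equation}

Set $\Ov y=y+\ep\Theta_L$. Where $y=y_\infty$, the matrix $\Rey(\Ov y)/\ep$ equals $\frac L2\bI+O(1)$ or $L\bI+O(1)$ in $\Sigma_L$, uniformly for small $\ep$. Elsewhere $y$ ranges in a compact subset of $U$. We fix $L$ large and then $\ep>0$ small. Then $\Ov y=y_\infty$ outside $B_L$, the field $\Ov y$ ranges in a compact subset of $U$ on $\Sigma_L$, and \eqref{E4} holds for $\Ov y$.

Let $0\leq\chi\leq1$ be smooth, with $\chi=0$ on $B_{L-1}$ and $\chi=1$ outside $B_L$. Put $f=\chi g_\infty-\vq_\infty\cdot\nabla\chi$, so that $\Div(\chi\vq_\infty)+f\leq0$ on $\Sigma$. By the definitions of $\mathfrak{D}$ and $W$,
\begin{equation}\label{E5}
\Delta:=\int_{\Sigma_L}\big[f-G(\Ov y)\big]\dxi=\int(\chi_0-\chi)\D\mathfrak{D}-W(\Ov y)>0.
\end{equation}
Define $\Ov g=G(\Ov y)+\Delta/|\Sigma_L|$ on $\Sigma_L$, and $\Ov g=g_\infty$ elsewhere. Since $f-\Ov g$ has mean zero on $\Sigma_L$, it equals $\Div\vq'$ for some $\vq'\in W_0^{1,4}(\Sigma_L)$. With $\Ov\vq=\chi\vq_\infty+\vq'$, the triple $[\Ov y,\Ov\vq,\Ov g]$ is a subsolution.
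\end{proof}

\section{Laminates}
\label{A}

This section is finite dimensional. We consider points $z=[y,\vq]\in Y\times R^2$, with the distances
\[
d(y,y')=|y-y'|+\Big|\frac1\vr-\frac1{\vr'}\Big|,\qquad d(z,z')=d(y,y')+|\vq-\vq'|.
\]
For a unit vector $\vt$, let
\[
\Lambda_{\vt}=\big\{[\alpha_1,\ \alpha_2\vt,\ \alpha_3\,\vt\otimes\vt,\ \alpha_4\vt]\ \big|\ \alpha_i\in R\big\}.
\]
A \emph{splitting} replaces $\delta_z$ by $\lambda\delta_{z_1}+(1-\lambda)\delta_{z_2}$, where $0\leq\lambda\leq1$, $z=\lambda z_1+(1-\lambda)z_2$, and $z_1-z_2\in\Lambda_{\vt}$ for some $\vt$. A \emph{laminate} with barycenter $z$ is a probability measure $\nu$ obtained from $\delta_z$ by finitely many splittings. Its \emph{cost} is $\int d(z',z)\D\nu(z')$. Laminates in $Y$ are defined in the same way, with the last component omitted. For every $\beta\in R$, the map $y\mapsto[y,\beta\vj]$ takes laminates to laminates.

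We write $k(\vr,\vv)=[\vr,\vr\vv,\vr\vv\otimes\vv+p(\vr)\bI]$ and $y+\Rey=[\vr,\vj,\bS+\Rey]$, and we set
\[
K_*=\{k(\vr,\vv)\ |\ \vr>0,\ \vv\neq0\},\qquad U_*=\{y\in U\ |\ \vj\neq0\}=K_*+\mathcal{C}.
\]

\subsection{The Reynolds stress}

\begin{Lemma}\label{AL1}
Every $y\in U_*$ is the barycenter of a laminate $\mu_y$ supported in $K_*$. The laminates can be chosen so that the following holds. If $k$ and $\Rey$ range in compact subsets of $K_*$ and $\mathcal{C}$, and $0<\ep\leq1$, then the measures $\mu_{k+\ep\Rey}$ are supported in one compact subset of $K_*$.
\end{Lemma}

\begin{proof}
The proof has three steps.
\begin{itemize}
\item Fix an orthonormal frame and a state $k(\vr,\vv)$ with $j_1=\vr v_1\neq0$, and let $r>0$. The function $s\mapsto j_1^2/s+p(s)$ is strictly convex and tends to infinity at $0$ and $\infty$. Hence the equation
\begin{equation}\label{A1}
\frac{j_1^2}{s}+p(s)=\frac{j_1^2}{\vr}+p(\vr)+r
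\end{equation}
has two roots $s_-<\vr<s_+$, which depend continuously on $\vr$, $j_1$, $r$. The states $k(s_\pm,(j_1/s_\pm,v_2))$ have the same $j_1$, $S_{11}$ and $S_{12}$, so their difference lies in $\Lambda_{\ve_2}$. Let $\langle\cdot\rangle$ be the average over these two states for which $\langle s\rangle=\vr$. The barycenter is
\[
k(\vr,\vv)+{\rm diag}(r,\Pi),\qquad\Pi=\Pi(\vr,j_1,r)=\langle p(s)\rangle-p(\vr).
\]
Using \eqref{A1} twice, we get
\[
\big\langle(p(s)-p(\vr))(s-\vr)\big\rangle=j_1^2\big(\vr\langle1/s\rangle-1\big)=\vr\,(r-\Pi).
\]
Thus \eqref{W5} yields $\Pi\leq C_\gamma(r-\Pi)$, that is,
\begin{equation}\label{A2}
\Pi(\vr,j_1,r)\leq\theta r.
\end{equation}
As $r\to\infty$ we have $s_-\to0$ and $s_+\to\infty$, while the weight of $s_+$ is at least $(\vr-s_-)/s_+$. Since $\gamma>1$, it follows that $\Pi\to\infty$, locally uniformly in $\vr>0$ and $j_1\neq0$.

\item Let $y=k(\vr,\vv)+{\rm diag}(r_1,r_2)\in U_*$, with $v_1v_2\neq0$. By \eqref{A2} and the definition of $\mathcal{C}$,
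\[
r_-:=\Pi(\vr,j_1,r_1)<r_2,\qquad\Pi(\vr,j_2,r_2)<r_1.
\]
Hence there is $r_+>r_2$ with $\Pi(\vr,j_2,r_+)=r_1$. Split $y$ into the two points $k(\vr,\vv)+{\rm diag}(r_1,r_\pm)$, whose difference lies in $\Lambda_{\ve_2}$. The point with $r_-$ splits into two points of $K_*$ by the first step. So does the point with $r_+$, with the roles of the axes exchanged.

Suppose that $\vr$, $|v_1|$, $|v_2|$ stay in a compact subset of $(0,\infty)$ and $r_1$ stays bounded. Then $r_+$ stays bounded, and by \eqref{A1} the four atoms stay in a compact subset of $K_*$.

\item Let $y=k(\vr,\vv)+\Rey\in U_*$ be arbitrary. Put $\hat\vv=\vv/|\vv|$ and $b=\frac12{\rm dist}(\Rey,\partial\mathcal{C})$. If $|\hat\vv\times\Rey\hat\vv|<b/4$, we first split $y$ into $y\pm b\,\vt\otimes\vt$, where $\vt$ makes the angle $\pi/4$ with $\vv$. In all cases we are left with stresses $\Rey'\in\mathcal{C}$ such that
\[
|\Rey'|\leq2|\Rey|,\qquad|\hat\vv\times\Rey'\hat\vv|\geq b/4.
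\]
In the eigenframe of $\Rey'$ this gives $|\hat v_1\hat v_2|\geq b/(8|\Rey|)$. The lower bound is positive and continuous on $\mathcal{C}$, and it is unchanged when $\Rey$ is replaced by $\ep\Rey$. The second step now gives both assertions. \qedhere
\end{itemize}
\end{proof}

Define
\[
\omega_0(y)=\int\Big[d(y',y)+\Ber(y)|\vj'-\vj|+2|\Ber(y')-\Ber(y)|\,|\vj'|\Big]\D\mu_y(y'),
\]
and let $\omega$ be the upper semicontinuous envelope of $\omega_0$ on $U_*$. Since $\mu_y$ has barycenter $y$,
\[
\int\Big[\vr'|\vv'-\vv|^2+2\big(p(\vr')-p(\vr)-p'(\vr)(\vr'-\vr)\big)\Big]\D\mu_y(y')=\tr\Rey(y).
\]
On compact sets, this integrand dominates a multiple of $|\vv'-\vv|^2+|\vr'-\vr|^2$. In the situation of Lemma \ref{AL1} we therefore have $\omega_0(k+\ep\Rey)\leq C\sqrt\ep$. Consequently $\omega$ is locally bounded, and
\begin{equation}\label{A3}
\omega(k+\ep\bI)\to0\ \mbox{as}\ \ep\to0+,\ \mbox{locally uniformly in}\ k\in K_*.
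\end{equation}

\subsection{Chains}

A \emph{chain} is a finite or infinite sequence $y_0,y_1,\dots$ in $U_*$ such that, for suitable unit vectors $\vt_i$,
\begin{equation}\label{A4}
y_{i+1}-y_i\in\Lambda_{\vt_i},\qquad|\vj_i\times\vt_i|\geq\frac12\max\{|\vj_i|,|\vj_{i+1}|\}.
\end{equation}
Note that $\vj_i\times\vt_i=\vj_{i+1}\times\vt_i$, so a finite chain can be reversed. Put
\[
\sigma(y)=\sqrt{\vr\,\tr\bS}\geq|\vj|,\qquad\ell(y)=\frac{\sigma(y)}{|\vj|^2}\geq\frac1{|\vj|}.
\]
The \emph{length} of a chain is the sum of $\ell(y_i)$ over all its members.

\begin{Lemma}\label{AL2}
There is a finite upper semicontinuous function $\Gamma\geq\ell$ on $U_*$ with the following property. For all $y\in U_*$ and $\eta>0$ there is a chain $y=y_0,\dots,y_N$, $N\geq1$, of length at most $\Gamma(y)$, with $\Gamma(y_N)<\eta$.
\end{Lemma}

\begin{proof}
Given $y\in U_*$, take the three directions that make the angles $\pi/4$, $\pi/2$, $3\pi/4$ with $\vj$. The corresponding spaces $\Lambda_{\vt}$ span the whole space of the variable $y$. Hence every point close to $y$ is joined to $y$ by a chain of three steps that stays close to $y$. The set $U_*$ is connected, being homeomorphic to $K_*\times\mathcal{C}$. It follows that any two of its points are joined by a finite chain.

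The linear map
\[
T[\vr,\vj,\bS]=[4\vr,\ 2^{\gamma+1}\vj,\ 4^\gamma\bS]
\]
satisfies $\Rey(Ty)=4^\gamma\Rey(y)$ and $\ell(Ty)=2^{-\gamma-1}\ell(y)$. Both $T$ and $T^{-1}$ take chains to chains. Fix $y_*\in U_*$. Let $\Gamma_0(y)$ be the infimum of the lengths of the infinite chains that start at $y$ and visit $T^ny_*$ for all large $n$.

A chain from $y_*$ to $Ty_*$, followed by its images under the powers of $T$, has finite length. Thus $\Gamma_0(y_*)<\infty$, and $\Gamma_0$ is locally bounded by the first paragraph. Moreover, $\Gamma_0\geq\ell>0$ and $\Gamma_0\circ T=2^{-\gamma-1}\Gamma_0$.

Let $\Gamma$ be the upper semicontinuous envelope of $2\Gamma_0$. It has the same homogeneity, so $\Gamma(T^ny_*)\to0$. It remains to choose a competitor for $\Gamma_0(y)$ of length at most $2\Gamma_0(y)$ and to stop it at $T^ny_*$ with $n$ large.
\end{proof}

\subsection{The defect of the energy flux}

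On $U_*\times R^2$ we define
\begin{equation}\label{A5}
D(z)=\omega(y)+|\Rey(y)|+20\,\Gamma(y)\,|\vj|\,\big|\vq-\Ber(y)\vj\big|.
\end{equation}
This function is finite and upper semicontinuous. Since $\Gamma(y)|\vj|\geq1$, it satisfies
\begin{equation}\label{A6}
D(z)\geq|\Rey(y)|+|\vq-\Ber(y)\vj|.
\end{equation}
We first treat an energy flux parallel to the mass flux. Its excess is carried by thin and fast jets.

\begin{Lemma}[Parallel flux]\label{AL3}
Let $y\in U_*$, $\beta\in R$ and $\eta>0$. There is a laminate $\nu$ with barycenter $[y,\beta\vj]$, supported in $U_*\times R^2$, with $\int D\D\nu<\eta$ and with cost at most
\[
\omega(y)+4|\beta-\Ber(y)|\,\sigma(y)+\eta.
\]
\end{Lemma}

\begin{proof}
For small $\ep>0$, translate $\mu_{y-\ep\bI}$ by $\ep\bI$ and attach the flux $\beta\vj'$ to each atom. This gives a laminate with barycenter $[y,\beta\vj]$ and atoms
\[
z'=[k+\ep\bI,\beta\vj'],\qquad k=k(\vr',V\vt),\quad V>0,\quad \vj'=\vr'V\vt.
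\]
The states $k$ lie in a compact subset of $K_*$ independent of $\ep$.

We split once more each atom for which $b=\beta-\Ber(k)\neq0$. Let $w\in R$ have the sign of $b$, and let $0<\ep_1<\ep$. Define $\vr_1$ by $p(\vr_1)+\ep_1=p(\vr')+\ep$, and put
\[
k_1=k(\vr_1,w\vt),\qquad z_1=[k_1+\ep_1\bI,\ \Ber(k_1)\vr_1w\vt],\qquad\lambda=\frac{b\,\vr'V}{\Ber(k_1)\vr_1w}.
\]
Then $z_1-z'\in\Lambda_{\vt}$ and $\lambda=O(|w|^{-3})$. As $|w|\to\infty$ we have, uniformly in $\ep_1$,
\[
\lambda z_1\to[0,b\,\vj'],\qquad z_2:=\frac{z'-\lambda z_1}{1-\lambda}\to[k+\ep\bI,\Ber(k)\vj'].
\]
Hence the cost of splitting $z'$ into $z_1$ and $z_2$ tends to $2|b||\vj'|$, and
\[
\limsup D(z_2)\leq\omega(k+\ep\bI)+\sqrt2\,\ep.
\]
For fixed $w$, it follows from \eqref{A3} that $D(z_1)=\omega(k_1+\ep_1\bI)+\sqrt2\,\ep_1\to0$ as $\ep_1\to0$.

By the Cauchy--Schwarz inequality, $\int|\vj'|\D\mu_{y-\ep\bI}\leq\sigma(y)$. Up to an error that vanishes as $|w|\to\infty$, the total cost is therefore at most
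\[
\int\Big[d(k,y-\ep\bI)+|\beta||\vj'-\vj|+2|\beta-\Ber(k)||\vj'|\Big]\D\mu_{y-\ep\bI}(k)\leq\omega_0(y-\ep\bI)+4|\beta-\Ber(y)|\sigma(y).
\]
We conclude by choosing first $\ep$ small, using \eqref{A3} and the definition of $\omega$, then $|w|$ large, and finally $\ep_1$ small.
\end{proof}

The next lemma is the key step. The determinant $\vj\times\vq$ is affine along every $\Lambda_{\vt}$, so no laminate changes its mean. We move all of it to one atom, where $|\vj|$ is so large that its contribution to $D$ is negligible.

\begin{Lemma}[Transversal flux]\label{AL4}
Let $z\in U_*\times R^2$ and $\eta>0$. There is a laminate $\nu$ with barycenter $z$, supported in $U_*\times R^2$, with $\int D\D\nu<\eta$ and with cost at most $D(z)+\eta$.
\end{Lemma}

\begin{proof}
Put $J=\vj\times\vq$ and $X=|\vj|\,|\vq-\Ber(y)\vj|$, so that $|J|\leq X$. Take a chain $y=y_0,\dots,y_N$ from Lemma \ref{AL2} with $40X\,\Gamma(y_N)<\eta/2$, and write $c_i=\vj_i\times\vt_i$. Let $\lambda>0$ be small and $\vq_0=\vq$. For $0\leq i<N$ define
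\[
\beta_i=\frac{\vq_i\times\vt_i}{c_i},\qquad
\vq_{i+1}=\beta_i\vj_{i+1}+\frac{\vq_i-\beta_i\vj_i}{\lambda},\qquad
\hat y_i=\frac{y_i-\lambda y_{i+1}}{1-\lambda}.
\]
Set $z_i=[y_i,\vq_i]$ and $\hat z_i=[\hat y_i,\beta_i\hat\vj_i]$. Then $z_i=(1-\lambda)\hat z_i+\lambda z_{i+1}$. The choice of $\beta_i$ gives
\begin{equation}\label{A7}
\vq_i-\beta_i\vj_i=\frac{\vj_i\times\vq_i}{c_i}\,\vt_i,
\end{equation}
and hence $z_{i+1}-z_i\in\Lambda_{\vt_i}$. Therefore
\[
\sum_{i<N}\lambda^i(1-\lambda)\,\delta_{\hat z_i}+\lambda^N\delta_{z_N}
\]
is a laminate with barycenter $z$. As $\lambda\to0$ we have $\hat y_i\to y_i$, so it is supported in $U_*\times R^2$ for small $\lambda$. We obtain $\nu$ by applying Lemma \ref{AL3}, with tolerance $\eta/2$, to each $\hat z_i$.

By \eqref{A7} and induction, $\lambda^i\,\vj_i\times\vq_i=J$ for all $i$. Thus $\vc{Q}_i=\lambda^i\vq_i$ satisfies
\[
\vc{Q}_{i+1}=\lambda\,\frac{\vc{Q}_i\times\vt_i}{c_i}\,\vj_{i+1}+\frac{J}{c_i}\vt_i\ \to\ \frac{J}{c_i}\vt_i\quad\mbox{as}\ \lambda\to0.
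\]
In view of \eqref{A4}, this gives
\[
\lim_{\lambda\to0}\lambda^i|\vq_i|\leq\frac{2X}{|\vj_i|}\quad(1\leq i\leq N),\qquad
\lim_{\lambda\to0}\lambda^i|\beta_i|\leq\frac{4X}{|\vj_i|^2}\quad(1\leq i<N).
\]
For $i=0$ we have $|\beta_0-\Ber(y)|\leq2X/|\vj|^2$ and $|\vq-\beta_0\vj|\leq2X/|\vj|$.

We estimate the cost by the triangle inequality, using $1/|\vj_i|\leq\ell(y_i)$. In the upper limit $\lambda\to0$, and apart from the tolerance $\eta/2$:
\begin{itemize}
\item the atom $\hat z_0$ contributes at most $2X\ell(y_0)+\omega(y)+8X\ell(y_0)$;
\item each atom $\hat z_i$ with $1\leq i<N$ contributes at most $4X\ell(y_i)+16X\ell(y_i)$;
\item the atom $z_N$ contributes at most $2X\ell(y_N)$.
\end{itemize}
The sum does not exceed $\omega(y)+20X\,\Gamma(y)\leq D(z)$. Finally,
\[
\limsup_{\lambda\to0}\lambda^ND(z_N)\leq40X\,\Gamma(y_N)<\eta/2.
\]
Both assertions follow for small $\lambda$.
\end{proof}

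\subsection{The relaxed set}

Let $\mathcal{O}$ be the set of barycenters of the laminates supported in $U_*\times R^2$. For $z\in\mathcal{O}$ define
\[
\widetilde D(z)=\inf_\nu\int\big[d(z',z)+D(z')\big]\D\nu(z'),
\]
where $\nu$ runs over these laminates with barycenter $z$. We record what will be used below.

\begin{itemize}
\item[{\bf (A1)}] The set $\mathcal{O}$ is open, $U\times R^2\subset\mathcal{O}\subset\{\Rey\geq0\}$, and $\widetilde D$ is finite and upper semicontinuous on $\mathcal{O}$.
\item[{\bf (A2)}] For all $z\in\mathcal{O}$ and $\eta>0$ there is a laminate $\nu$ with barycenter $z$, with cost at most $\widetilde D(z)+\eta$, and with $\int\widetilde D\D\nu<\eta$. The segments of all its splittings lie in $\mathcal{O}$.
\item[{\bf (A3)}] If $z_n\in\mathcal{O}$, $z_n\to z\in Y\times R^2$ and $\widetilde D(z_n)\to0$, then $\Rey(y)=0$ and $\vq=\Ber(y)\vj$.
\end{itemize}

Indeed, openness and semicontinuity follow by translating laminates. A point of $U\times R^2$ with $\vj=0$ splits into two nearby points with $\vj\neq0$, and the set $\{\Rey\geq0\}$ is convex. This proves (A1). For (A2), apply Lemma \ref{AL4} to the atoms of an almost optimal laminate and use $\widetilde D\leq D$. Every point on the segment of a splitting is the barycenter of a laminate supported on the final atoms, so it lies in $\mathcal{O}$. In (A3), there are points $z_n'$ with $d(z_n',z_n)+D(z_n')\to0$, and the claim follows from \eqref{A6}.

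\section{Convex integration}
\label{CI}

A \emph{perturbation} in an open set $O\subset R^2$ is a function $w=[\vr,\vj,\bS,\vq,g]\in C_c^\infty(O)$ with $\bS$ symmetric and
\[
\Div\vj+2\vr=0,\qquad\Div\bS+3\vj=0,\qquad\Div\vq+g=0.
\]
Its first component may have either sign. We use the weak norm
\[
\|w\|_*=\sup\Big\{\Big|\int w\varphi\dxi\Big|\ \Big|\ \|\varphi\|_{C^1(R^2)}\leq1\Big\}.
\]
Laminates in the variables $[z,g]$ are defined by means of the spaces $\Lambda_{\vt}\times R$.

\subsection{Realization of laminates}

The following lemma is the analogue of a standard fact about gradients, see M\"uller and \v{S}ver\'ak \cite{MS}.

\begin{Lemma}\label{CL1}
Let $\sum_i\nu_i\delta_{\zeta_i}$ be a laminate in the variables $[z,g]$ with barycenter $\zeta$, and let $\mathcal{T}$ be the union of $\{\zeta\}$ and the segments of its splittings. Let $O$ be a bounded open set and $\delta>0$. Then there are a perturbation $w$ in $O$ and disjoint open sets $O_i\subset O$ such that
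\[
{\rm dist}(\zeta+w,\mathcal{T})<\delta\ \mbox{in}\ O,\qquad|\zeta+w-\zeta_i|<\delta\ \mbox{in}\ O_i,
\]
\[
\big||O_i|-\nu_i|O|\big|\leq\delta|O|,\qquad\|w\|_*\leq\delta|O|.
\]
\end{Lemma}

\begin{proof}
Consider a single splitting $\zeta=\lambda\zeta_1+(1-\lambda)\zeta_2$. After a rotation,
\[
\zeta_1-\zeta_2=[\alpha_1,\ \alpha_2\ve_2,\ \alpha_3\,\ve_2\otimes\ve_2,\ \alpha_4\ve_2,\ \alpha_5].
\]
Let $H$ be smooth and $1$-periodic, with $-\lambda\leq H''\leq1-\lambda$. We choose it so that $H''=1-\lambda$ and $H''=-\lambda$ on intervals of length close to $\lambda$ and $1-\lambda$, respectively. Let $\chi\in C_c^\infty(O)$, $0\leq\chi\leq1$, be equal to $1$ on an open set of almost full measure. Put $\Phi=N^{-2}\chi(\xi)H(N\xi_1)$ and define $w$ by
\begin{align*}
\vr&=\alpha_1\partial_1^2\Phi,\qquad\vj=-2\alpha_1\partial_1\Phi\,\ve_1+\alpha_2\nabla^\perp\partial_1\Phi,\\
\bS&=6(\alpha_1\Phi+\alpha_2\partial_2\Phi)\,\ve_1\otimes\ve_1-3\alpha_2\partial_1\Phi\,(\ve_1\otimes\ve_2+\ve_2\otimes\ve_1)+\alpha_3\,{\rm cof}\,\nabla^2\Phi,\\
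\vq&=-\alpha_5\partial_1\Phi\,\ve_1+\alpha_4\nabla^\perp\partial_1\Phi,\qquad g=\alpha_5\partial_1^2\Phi.
\end{align*}
Differentiation shows that $w$ is a perturbation. Moreover,
\[
w=\chi\,H''(N\xi_1)(\zeta_1-\zeta_2)+O(1/N)
\]
uniformly, which proves the lemma in this case for large $N$. The general case follows by induction on the number of splittings, each new perturbation being supported in one of the sets $O_i$ already obtained.
\end{proof}

\subsection{Iteration}

Let $\Omega$ be a bounded open set. We denote by $\mathcal{X}$ the set of bounded continuous fields $[z,g]$ on $\Omega$ such that $z$ ranges in a compact subset of $\mathcal{O}$ and $g>G(y)$ in $\Omega$. By (A1), the function $\widetilde D(z)$ is bounded and measurable for every such field.

\begin{Lemma}\label{CL2}
Let $[z,g]\in\mathcal{X}$ and $\eta>0$. There is a perturbation $w$ in $\Omega$ such that $[z^+,g^+]=[z,g]+w$ belongs to $\mathcal{X}$ and
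\[
\int_\Omega d(z^+,z)\dxi\leq\int_\Omega\widetilde D(z)\dxi+\eta,\qquad\int_\Omega\widetilde D(z^+)\dxi\leq\eta,\qquad\|w\|_*\leq\eta.
\]
\end{Lemma}

\begin{proof}
Let $\eta'>0$. Let $\xi_0\in\Omega$ be a Lebesgue point of $\widetilde D(z)$, and write $[z_0,g_0]$ for the value of the field at $\xi_0$. Take the laminate given by (A2) for $z_0$ and $\eta'$. Lift it to the variables $[z,g]$ by the affine function
\[
g'=g_0+\nabla G(y_0)\cdot(y'-y_0).
\]
Since $G$ is concave, $g'-G(y')\geq g_0-G(y_0)>0$. Hence the compact set $\mathcal{T}$ of the lifted laminate lies in the open set $\{z'\in\mathcal{O},\ g'>G(y')\}$. So does its closed $2\delta$-neighborhood, for small $\delta\in(0,\eta')$.

Let $O\subset\Omega$ be a disc centered at $\xi_0$ on which $[z,g]$ differs from $[z_0,g_0]$ by less than $\delta$, and add the perturbation from Lemma \ref{CL1}. The new field ranges in the $2\delta$-neighborhood of $\mathcal{T}$ on $O$, and it is within $2\delta$ of the $i$-th atom on $O_i$. The function $\widetilde D$ is bounded near $\mathcal{T}$ and upper semicontinuous at the atoms. For $\delta$ small, depending on $\xi_0$, and for all sufficiently small discs $O$, we thus obtain
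\[
\int_O\widetilde D(z^+)\dxi\leq2\eta'|O|,\qquad
\int_Od(z^+,z)\dxi\leq\big(\widetilde D(z_0)+2\eta'\big)|O|\leq\int_O\widetilde D(z)\dxi+3\eta'|O|.
\]
By Vitali's covering theorem, there are finitely many disjoint discs of this kind such that the integral of $\widetilde D(z)$ over the rest of $\Omega$ is less than $\eta'$. The sum of the corresponding perturbations has the required properties if $\eta'(1+3|\Omega|)\leq\eta$.
\end{proof}

\begin{Proposition}\label{CP1}
Let $[\Ov y,\Ov\vq,\Ov g]$ be a subsolution and $\eta>0$. Then there is $[y,\vq,g]\in L^1_{\rm loc}(\Ov\Sigma)$ that solves \eqref{W2}, \eqref{W3} on $\Sigma$, satisfies \eqref{W4} almost everywhere, and equals the subsolution outside $B_L$. Moreover, $1/\vr\in L^1(\Sigma_L)$ and $\|y-\Ov y\|_*\leq\eta$.
\end{Proposition}

\begin{proof}
Let $\Omega$ be as in Definition \ref{DD2}. By (A1), the field $[z_0,g_0]=[\Ov y,\Ov\vq,\Ov g]$ belongs to $\mathcal{X}$. For $n\geq1$, let $[z_n,g_n]$ be obtained from $[z_{n-1},g_{n-1}]$ by Lemma \ref{CL2} with tolerance $2^{-n}\eta$. Then
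\[
\sum_{n\geq1}\int_\Omega d(z_n,z_{n-1})\dxi\leq\int_\Omega\widetilde D(z_0)\dxi+2\eta,\qquad\sum_{n\geq1}\int_\Omega\widetilde D(z_n)\dxi\leq\eta.
\]
Hence $z_n$ and $1/\vr_n$ converge in $L^1(\Omega)$ and almost everywhere, and $\widetilde D(z_n)\to0$ almost everywhere. The limit $z=[y,\vq]$ has $\vr>0$, $1/\vr\in L^1(\Omega)$ and $\|y-\Ov y\|_*\leq\eta$. We put $g=G(y)$. By (A3), the relations \eqref{W4} hold almost everywhere. In particular $0\leq g\leq c_\gamma\tr\bS$, so $g$ is integrable on $\Omega$.

Each $[z_n,g_n]$ differs from the subsolution by a perturbation. It therefore satisfies \eqref{W2} and \eqref{W3} on $\Sigma$. The equations \eqref{W2} pass to the limit. For a test function $\psi\geq0$ we have
\[
\int_\Sigma\vq_n\cdot\nabla\psi\dxi\geq\int_\Sigma g_n\psi\dxi\geq\int_\Sigma G(y_n)\psi\dxi.
\]
Since $G(y_n)\geq0$ by (A1), Fatou's lemma gives \eqref{W3} for the limit.
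\end{proof}

\begin{proof}[Proof of Theorem \ref{ST1}]
Take the subsolution from Proposition \ref{EP1} and apply Proposition \ref{CP1}. By \eqref{W4} and Lemma \ref{WL1}, the functions $\vr$ and $\vu=\xi+\vj/\vr$ define a self--similar entropy solution that equals the far field outside $B_L$. The integral in the theorem is finite because $\bS$, $\vq$ and $1/\vr$ are integrable on $\Sigma_L$.

Letting $\eta\to0$, we obtain solutions whose fields $y$ converge to $\Ov y$ in the norm $\|\cdot\|_*$. None of them equals $\Ov y$, since $\Rey(y)=0\neq\Rey(\Ov y)$ in $\Sigma_L$. Hence infinitely many of them are distinct. As $y$ is determined by $[\vr,\vu]$, so are the corresponding solutions.
\end{proof}

\section{Concluding remarks}
\label{C}

\subsection{Piecewise continuous solutions}

Whenever a classical wave pattern with a shock exists, it is not isolated among the self--similar entropy solutions.

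\begin{Corollary}\label{CC1}
Let $[\hat\vr,\hat\vu]$ be a bounded self--similar entropy solution of a Riemann problem, with $\inf\hat\vr>0$. Suppose that it is continuous outside a closed null set, equals the far field outside a disc, and does not satisfy \eqref{I2} with equality. Then there are $L>0$ and self--similar entropy solutions $[\vr_n,\vu_n]\neq[\hat\vr,\hat\vu]$, equal to $[\hat\vr,\hat\vu]$ outside $B_L$, such that
\[
\int_{\Sigma_L}\Big[\vr_n|\vu_n-\hat\vu|^2+2\big(p(\vr_n)-p(\hat\vr)-p'(\hat\vr)(\vr_n-\hat\vr)\big)\Big]\dxi\to0.
\]
\end{Corollary}

\begin{proof}
We repeat the last part of the proof of Proposition \ref{EP1}, with $\hat y$ in place of $y_\infty$, with $\chi_0\equiv1$, and with $\Ov y=\hat y+\ep\Theta_L$. The dissipation measure is not zero, and $W(\Ov y)=O(\ep)$. So \eqref{E5} holds for a fixed large $L$ and all small $\ep$.

Apply Proposition \ref{CP1} with $\ep=\ep_n\to0$ and $\eta<\ep_n\|1_\Sigma\Theta_L\|_*$. This gives solutions $y_n\neq\hat y$ with $\|y_n-\hat y\|_*\to0$. In particular $\int\tr(\bS_n-\hat\bS)\dxi\to0$. Hence $\vr_n$ and $\vj_n$ are bounded in $L^\gamma(\Sigma_L)$ and $L^{2\gamma/(\gamma+1)}(\Sigma_L)$, and they converge weakly in these spaces. The integrand in the statement equals
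\[
\tr(\bS_n-\hat\bS)-2\hat\vv\cdot(\vj_n-\hat\vj)+\big(|\hat\vv|^2-2p'(\hat\vr)\big)(\vr_n-\hat\vr),
\]
and the claim follows.
\end{proof}

\subsection{Bounded solutions}

Proposition \ref{CP1} has no counterpart with uniform bounds. Consider uniformly bounded self--similar entropy solutions whose fluxes converge weakly to $\Ov\vj$ and $\Ov\vq$. By \eqref{W2}, \eqref{W3} and Murat's lemma, the divergences of both fluxes are precompact in $W^{-1,2}_{\rm loc}$. The div--curl lemma, see \cite{Da}, then gives $\Ov\vj\times\Ov\vq=0$. Subsolutions need not satisfy this relation, since any smooth solenoidal field with compact support in $\Sigma_L$ may be added to $\Ov\vq$. The existence of \emph{bounded} self--similar entropy solutions for general Riemann data remains open.

\subsection{The remaining data}

The non--uniqueness in Theorem \ref{ST1} fails without (H2). For constant data in the plane, a solution that equals the far field outside $B_L$ has the same mass and momentum in $B_L$ as the constant state, and no more energy. It is therefore constant, by Jensen's inequality. For the uniqueness of planar rarefaction waves, see Chen and Chen \cite{CC} and Feireisl and Kreml \cite{FK}.

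When all planar waves are rarefactions, the far field provides no energy to pay for Lemma \ref{EL1}, and our argument does not decide existence. The hypothesis (H1) is used in Section \ref{E}, where the stress $\Rey$ has to be positive definite up to the circle $|\xi|=L$.

\subsection{Selection}

For the data of Theorem \ref{ST1}, invariance under dilations is compatible with the weak formulation, the local energy inequality and a finite speed of propagation. It does not force a passage to measure--valued solutions. On the other hand, in the class of Definition \ref{DD1} these requirements together leave infinitely many solutions. A dilation invariant version of the selection in \cite{BFH} would therefore still need a further criterion, even for a single planar shock.

\end{document}
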